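\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\numberwithin{equation}{section}

\begin{document}
\title{Squeezing functions and an explicit Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arosio, Forn\ae ss, Shcherbina and Wold found Cantor sets of almost full area
in the unit square such that the squeezing function of the complement is
everywhere close to one, and tends to one at the boundary. We give a short
proof of their theorem, based on a single length--area estimate. The Cantor
set is explicit.
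\end{abstract}

\maketitle

\section{Introduction}

The squeezing function $S_\Omega$ of a domain $\Omega\subset\P^1$ measures how
much $\Omega$ looks like the unit disk when seen from a given point
(definitions and background are collected in Section 2). At an isolated
boundary component its behaviour is simple: the limit is zero if the component
is a point, and one otherwise. Neither case applies when the boundary is a
Cantor set. By work of Ahlfors and Beurling \cite{AB}, such a domain may still
carry bounded injective holomorphic functions, and Arosio, Forn\ae ss,
Shcherbina and Wold proved that much more can happen.

\begin{theorem}[{\cite[Theorem 1.1]{AFSW}}]\label{main}
Let $\epsilon>0$ and $I=[0,1]$. Then $I^2$ contains a Cantor set $Q$ of area
greater than $1-\epsilon$ whose complement $\Omega=\P^1\setminus Q$ satisfies
\begin{equation}
S_\Omega\geq 1-\epsilon \ \text{ on } \Omega
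\qquad\text{and}\qquad
\lim_{\Omega\ni z\rightarrow Q}S_\Omega(z)=1 .
\end{equation}
\end{theorem}

The purpose of this note is to give a simpler proof of this result. The proof
in \cite{AFSW}, which is the only earlier one we know of, cuts rectangles in
half repeatedly, and chooses each gap so thin that the previous estimates
survive. This requires a continuity theorem for circular slit maps of domains
whose connectivity changes in the limit. It also requires a separate estimate
at the points inside a closing gap, obtained by mapping onto circle domains and
studying the hyperbolic geometry of two almost tangent disks.

We keep the thin gaps and the slit maps, but need neither of these two steps.
All gaps are fixed in advance: for $\epsilon<1$ we take $Q=C\times C$, where
$C$ is the symmetric Cantor set whose gaps of generation $k$ have length
$\epsilon^2/(4\cdot 50^k)$. At a finite stage of the construction, the modulus
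of a slit map is constant along each square. It changes very little across a
gap, simply because the image of the map has area at most $\pi$. Hence all
slits are close to the unit circle, no matter which point is sent to the
origin. The same estimate, applied to small pieces of $Q$, gives the boundary
limit.

\section{A Cantor set with thin gaps - Proof of Theorem \ref{main}}

We write $B_r=\{z\in\C:|z|<r\}$ and $\triangle=B_1$. For a domain
$D\subset\P^1$ and a point $x\in D$, the number $S_D(x)$ is the supremum of all
$r$ for which there is an injective holomorphic map
$\varphi:D\rightarrow\triangle$ with $\varphi(x)=0$ and $B_r\subset\varphi(D)$.
This {\sl squeezing function} was introduced by Deng--Guan--Zhang \cite{DGZ12}
(2012), following Liu--Sun--Yau \cite{LSY} (2004) and Yeung \cite{Yeung}
(2009). Its relation to slit maps of finitely connected domains has since been
studied by Ng--Tang--Tsai \cite{NTT} (2020), Gumenyuk--Roth \cite{GR} (2020),
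Solynin \cite{Solynin} (2021) and \"Okten \cite{Okten} (2021). The
length--area method used below is classical, see for instance \cite{AB}, and
our way of passing through complementary components is in the spirit of
Schramm's transboundary extremal length \cite{Schramm}. Products of thick
Cantor sets are also familiar from removability problems, see Wu \cite{Wu}.

We rely on two textbook facts. The first is Koebe's circular slit theorem (see
\cite[Chapter 15, Theorem 6.2]{Conway} or \cite{RW}), and the second combines
the theorems of Montel and Hurwitz.
\begin{itemize}
\item[(A)] Let $D\subsetneq\P^1$ be a finitely connected domain, none of whose
boundary components is a point, and let $x\in D$. Then there is a conformal map
$\varphi$, with $\varphi(x)=0$, from $D$ onto $\triangle$ minus finitely many
disjoint closed arcs of circles centred at $0$ (the {\sl slits}). One boundary
component of $D$ corresponds to the unit circle, and the others correspond
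bijectively to the slits.
\item[(B)] Let $D\subset\P^1$ be a domain omitting at least three points. Then
every sequence of holomorphic maps $B_r\rightarrow D$ has a subsequence which
converges locally uniformly, in the spherical metric, either to a holomorphic
map into $D$ or to a constant in $\P^1\setminus D$.
\end{itemize}

It is enough to prove the theorem for $0<\epsilon<1$, and we fix such an
$\epsilon$.

\begin{definition}
Set $C_0:=I$. For $k\geq 1$, obtain $C_k$ by deleting an open interval of
length
\begin{equation}
g_k:=\frac{\epsilon^2}{4\cdot 50^k}
\end{equation}
from the middle of each of the $2^{k-1}$ components of $C_{k-1}$. Set
$C:=\bigcap_k C_k$, $Q_k:=C_k\times C_k$ and $Q:=C\times C$.
\end{definition}

The deleted lengths add up to $\sum_{k\geq1}2^{k-1}g_k=\epsilon^2/192<1$. So
every step can be carried out, $C$ has length $|C|=1-\epsilon^2/192>\pi/4$, and
$Q$ is a Cantor set of area $|C|^2>1-\epsilon$. The endpoints of each component
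$J$ of $C_k$ belong to $C$. Moreover, the $2^k$ sets $C\cap J$ are translates
of each other, so
\begin{equation}\label{thick}
|C\cap J|=2^{-k}|C|>2^{-k}\,\pi/4 .
\end{equation}
We call the components of $Q_k$ {\sl squares of level $k$}. A square of level
$k-1$ contains four squares of level $k$, its {\sl children}. Two of these four
are {\sl adjacent} if they lie in the same row or in the same column. Finally,
we set
$$
r_m:=1-\epsilon\,5^{-m},\qquad m\geq0 .
$$

\begin{prop}\label{slits}
Let $P$ be a square of level $m$, let $n\geq m$, and let $x$ be a point of
$D_n:=\P^1\setminus(Q_n\cap P)$. Then the map $\varphi:D_n\rightarrow\triangle$
with $\varphi(x)=0$ given by {\rm (A)} satisfies $B_{r_m}\subset\varphi(D_n)$.
\end{prop}

\begin{proof}
Each boundary component of $\varphi(D_n)$ lies on a circle centred at $0$.
Therefore $|\varphi|$ extends to a continuous function $u$ on $\P^1$ which is
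constant on each square of level $n$ in $P$. For a square $A\subset P$ of level
$k$, where $m\leq k\leq n$, consider the nonempty finite set
$$
E_A:=u(Q\cap A).
$$
The set $E_P$ consists of the number $1$ and the radii of all the slits, so it
suffices to show that $\diam E_P\leq\epsilon\,5^{-m}$.

We first show that if $A,A'\subset P$ are adjacent squares of level $k$, where
$m<k\leq n$, then
\begin{equation}\label{jump}
d:=\dist(E_A,E_{A'})\leq\epsilon\,5^{-k}.
\end{equation}
Suppose that $A$ lies to the left of $A'$; for squares in the same column,
exchange the roles of the two coordinates. The gap between them is a rectangle
$G=(a,b)\times J\subset D_n$, where $b-a=g_k$ and $J$ is a component of $C_k$.
For every $t\in C\cap J$ we have $a+it\in Q\cap A$ and $b+it\in Q\cap A'$. So
$d\leq|u(b+it)-u(a+it)|$, and by the Cauchy--Schwarz inequality
$$
d^2\leq\Big(\int_a^b|\varphi'(s+it)|\,ds\Big)^2
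\leq g_k\int_a^b|\varphi'(s+it)|^2\,ds .
$$
We integrate over $t\in C\cap J$. By \eqref{thick} and the injectivity of
$\varphi$,
$$
2^{-k}\,\frac{\pi}{4}\,d^2\leq g_k\iint_G|\varphi'|^2
=g_k\area\varphi(G)\leq\pi g_k .
$$
Thus $d^2\leq 4\cdot2^kg_k=\epsilon^2\,25^{-k}$, which is \eqref{jump}.

We now show, by downward induction on $k=n,\dots,m$, that
\begin{equation}\label{osc}
\diam E_A\leq\epsilon\,5^{-k}
\quad\text{for every square } A\subset P \text{ of level } k .
\end{equation}
For $k=n$ the set $E_A$ is a single point. Assume \eqref{osc} for some $k>m$,
and let $A\subset P$ have level $k-1$. Then $E_A$ is the union of the four sets
$E_{A'}$, where $A'$ is a child of $A$. Any two children are the ends of a
chain of at most three children in which consecutive ones are adjacent. Adding
at most three diameters \eqref{osc} and two distances \eqref{jump}, we get
$$
\diam E_A\leq(3+2)\,\epsilon\,5^{-k}=\epsilon\,5^{-(k-1)} .
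$$
This completes the induction, and the case $k=m$ proves the proposition.
\end{proof}

Next we let $n\rightarrow\infty$. This is a standard normal families argument
(compare \cite{DGZ16} and \cite[Section 2]{AFSW}), which we give in full.

\begin{lemma}\label{limit}
Let $P$ be a square of level $m$, and let $x$ be a point of
$D:=\P^1\setminus(Q\cap P)$. Then there is an injective holomorphic map
$\varphi:D\rightarrow\triangle$ with $\varphi(x)=0$ and
$B_{r_m}\subset\varphi(D)$.
\end{lemma}

\begin{proof}
The domains $D_n$ increase to $D$, so $x\in D_n$ for large $n$. Let
$\varphi_n:D_n\rightarrow\triangle$ be the maps of Proposition \ref{slits}, and
let $\psi_n:B_{r_m}\rightarrow D$ be the restriction of $\varphi_n^{-1}$. Since
the $\varphi_n$ are uniformly bounded, a subsequence converges locally
uniformly on $D$ to a holomorphic function $\varphi$ with $\varphi(x)=0$. Since
$\psi_n(0)=x\in D$, by (B) a further subsequence of the $\psi_n$ converges to a
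map $\psi:B_{r_m}\rightarrow D$. In the limit $\varphi\circ\psi$ is the
identity on $B_{r_m}$. So $B_{r_m}\subset\varphi(D)$, and in particular
$\varphi$ is not constant. It is then injective by Hurwitz's theorem, and it
maps into $\triangle$ by the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have seen that $Q$ is a Cantor set of area greater than $1-\epsilon$.
Lemma \ref{limit} with $m=0$ and $P=I^2$ gives $S_\Omega\geq1-\epsilon$ on
$\Omega$.

Since $Q$ is compact, it remains to show that $S_\Omega(z_j)\rightarrow1$
whenever $\Omega\ni z_j\rightarrow q\in Q$. Let $0<r<1$, and choose $m$ with
$r_m>r$. Let $P$ be the square of level $m$ containing $q$, and set
$D:=\P^1\setminus(Q\cap P)\supset\Omega$. Let $\varphi_j:D\rightarrow\triangle$
be the map of Lemma \ref{limit} for $x=z_j$, and let
$\psi_j:B_{r_m}\rightarrow D$ be the restriction of its inverse. We have
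$\psi_j(0)=z_j\rightarrow q\notin D$, so by (B) the maps $\psi_j$ converge to
the constant $q$, uniformly on $B_r$. The set $Q\setminus P$ is compact and
does not contain $q$. Hence for all large $j$
$$
\psi_j(B_r)\subset D\setminus(Q\setminus P)=\Omega ,
$$
that is, $B_r\subset\varphi_j(\Omega)$. The restriction of $\varphi_j$ to
$\Omega$ now shows that $S_\Omega(z_j)\geq r$ for all large $j$. As $r<1$ was
arbitrary and $S_\Omega\leq 1$, the proof is complete.
\end{proof}

\end{document}
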